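\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\PA}{\mathrm{PA}}
\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\J}{\mathcal J}
\newcommand{\B}{\mathcal B}
\newcommand{\lev}{\mathrm{lev}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Embeddings between Japaridze algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Japaridze algebra $\J_T$ of a theory $T$ is its Lindenbaum algebra together with the operators of $n$-provability. We determine how much of $T$ can be recovered from $\J_T$, where $T$ is any sound r.e.\ extension of Peano Arithmetic.

We first show that every embedding of $\J_S$ into $\J_T$ is the identity modulo uniform reflection and true $\Pi_2$ sentences. Thus the abstract algebra determines the theory up to these axioms.

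We then classify the algebras up to recursive bi-embeddability. The algebras $\J_S$ and $\J_T$ embed recursively into each other if and only if, modulo one true $\Pi_2$ sentence, the extensions of $S$ and $T$ by their own $k$-consistency prove the same Boolean combinations of $\Sigma_{k+1}$ sentences for all $k\geq 1$. For theories axiomatized by worms, the complete invariant is the order-type $o_2$.
\end{abstract}

\section{Introduction}

The Japaridze algebra, or graded provability algebra, of a theory $T$ consists of the sentences of $T$ modulo provable equivalence, with the Boolean operations and with an operator $[n]$ for each natural number $n$. This operator expresses provability in $T$ from true $\Pi_n$ sentences. We denote the algebra by $\J_T$. Beklemishev proposed these structures as an abstract setting for ordinal analysis (\cite{Bek04}). The iterated consistency statements in $\J_T$, known as \emph{worms}, form an ordinal notation system. Their order-types $o_\xi$ are computed in \cite{FJ} and are related to Turing progressions in \cite{JooTT}.

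However, the worms look the same in every sound theory. One would like to know whether the algebra as a whole tells which theory it came from. For poorer structures it is known that much is forgotten. The Boolean algebras of all consistent r.e.\ extensions of Peano Arithmetic ($\PA$) are recursively isomorphic (\cite{PK}). If we retain only the operator $[0]$ we obtain the diagonalizable algebras, and Shavrukov proved that those of all $\Sigma_1$-sound theories embed recursively into one another (\cite{ShaSub}, see also \cite{Zam}). He also proved that those of $\PA$ and $\mathrm{ZF}$ are not isomorphic (\cite{ShaNote}). Kolmakov strengthened the latter result and gave further non-isomorphism theorems, some of them for algebras with two provability operators (\cite{Kol}).

In this paper we answer the question for Japaridze algebras of sound r.e.\ extensions of $\PA$. Let $T^*$ be $T$ together with its uniform reflection principle and all true $\Pi_2$ sentences. We will see that \emph{every} embedding $f\colon\J_S\to\J_T$ satisfies
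\[
T^*\vdash f\phi\leftrightarrow\phi\qquad\text{for all sentences }\phi,
\]
and that the existence of an embedding implies $S^*=T^*$ (Theorem \ref{theorem:rigidity}). In this sense, the position of a sentence in the algebra determines what the sentence says.

For recursive embeddings we find the exact invariant (Theorem \ref{theorem:main}). The algebras $\J_S$ and $\J_T$ embed recursively into each other if and only if there is a true $\Pi_2$ sentence $\pi$ such that, for all $k\geq 1$, the theories
\[
S+\pi+\la k\ra_S\top\qquad\text{and}\qquad T+\pi+\la k\ra_T\top
\]
prove the same Boolean combinations of $\Sigma_{k+1}$ sentences. So the single class in Shavrukov's embedding theorem breaks up into classes which have a purely proof-theoretic description. We do not assume that the theories are natural or that they have an ordinal analysis.

The proofs build on several known techniques. To show that embeddings are close to the identity we iterate the fixed point argument with which Friedman derived the numerical existence property from the disjunction property (\cite{Fri}). To construct embeddings we use an argument from the theory of faithful interpretability (\cite{Lin}), Solovay's construction \cite{Sol} in its polymodal form (\cite{Bek11}), and the idea, due to Shavrukov, of slowing down the enumeration of an algebra so that its finite approximations look sound. The main new device deals with the operator $[1]$, to which none of these techniques applies directly.

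\paragraph{Layout.} Section \ref{section:prelim} fixes our notation. In Section \ref{section:rigidity} we show that embeddings are close to the identity. The next three sections construct embeddings. Section \ref{section:boolean} gives a Boolean embedding that works modulo a true $\Pi_2$ sentence, Section \ref{section:types} introduces finite approximations to an algebra, and Section \ref{section:modal} uses them to remove the $\Pi_2$ sentence. In Section \ref{section:classification} we obtain the classification and work it out for worms.

\section{Provability algebras}\label{section:prelim}

Here we collect the definitions and the standard facts that we need. For background we refer to \cite{Bek05,HP}.

\subsection{Theories and $n$-provability}

By a \emph{theory} we mean a sound extension of $\PA$ in the language of arithmetic, given by an elementary presentation of its axioms which includes the usual presentation of $\PA$. Every sound r.e.\ extension of $\PA$ can be given in this way.

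For $n\geq 1$, let $\B_n$ be the class of Boolean combinations of $\Sigma_n$ sentences. We define the classes so that they increase with $n$ and exhaust the sentences. The \emph{level} $\lev(\phi)$ is the least $n\geq1$ with $\phi\in\B_n$.

The sentence $[0]_T\phi$ says that $T\vdash\phi$. For $n\geq1$, the sentence $[n]_T\phi$ says that $T\vdash b\to\phi$ for some true $\Pi_n$ sentence $b$. We write $[n]_T\phi$ as a $\Sigma_{n+1}$ sentence of level $n+1$, and put $\la n\ra_T\phi:=\neg[n]_T\neg\phi$. The following facts are provable in $\PA$.
\begin{enumerate}
\item Each $[n]_T$ satisfies L\"ob's derivability conditions and L\"ob's theorem, and $[n]_T\phi$ implies $[n+1]_T\phi$.
\item If $\sigma\in\Sigma_{n+1}$ is true, then $[n]_T\sigma$. In particular this holds for $\sigma\in\B_n$.
\item $\la n\ra_T\top$ holds if and only if all $\Pi_{n+1}$ theorems of $T$ are true.
\end{enumerate}
Hence the operators obey Japaridze's logic $\GLP$, and the sentences $\la n\ra_T\top$ together axiomatize uniform reflection for $T$. We also use essential reflexivity: for each sentence $\phi$, $\PA$ proves that if $\phi$ holds, then $\phi$ is consistent in predicate logic.

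We will often prove a statement in $\PA$ separately for each level or for each sentence. In all such cases the proofs depend primitive recursively on these parameters, and $\PA$ verifies this. We may therefore use these statements under a provability predicate, with the parameters quantified outside it.

\subsection{Embeddings and equivalent theories}

We represent an embedding of $\J_S$ into $\J_T$ by a map $f$ on sentences. Thus $S\vdash\phi$ if and only if $T\vdash f\phi$, the map $f$ commutes with the connectives provably in $T$, and $T\vdash f[n]_S\phi\leftrightarrow[n]_Tf\phi$. The embedding is \emph{recursive} if $f$ can be chosen recursive.

\begin{definition}\label{definition:approx}
We write $S\approx T$ if there is a true $\Pi_2$ sentence $\pi$ such that, for every $k\geq1$, the theories $S+\pi+\la k\ra_S\top$ and $T+\pi+\la k\ra_T\top$ prove the same $\B_{k+1}$ sentences.

By $T^*$ we denote the set of consequences of $T$, the sentences $\la n\ra_T\top$ and the true $\Pi_2$ sentences.
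\end{definition}

Since $\Pi_2\subseteq\B_{k+1}$, we may always replace $\pi$ by a stronger true $\Pi_2$ sentence.

\begin{lemma}\label{lemma:sameTheorems}
If $S+\rho$ and $T+\rho$ have the same theorems for some true $\Pi_2$ sentence $\rho$, then $S\approx T$.
\end{lemma}

\begin{proof}
Let $\pi$ be the conjunction of $\rho$, $\la1\ra_S\top$, $\la1\ra_T\top$ and the $\Pi_2$ sentence saying that $S+\rho$ and $T+\rho$ have the same theorems. Then $\PA+\pi\vdash\la k\ra_S\top\leftrightarrow\la k\ra_T\top$ for all $k\geq1$.
\end{proof}

\subsection{Comparing witnesses}

For $\Sigma_{n+1}$ sentences $\sigma=\exists x\,A(x)$ and $\tau=\exists y\,B(y)$, with $A,B\in\Pi_n$, put
\begin{align*}
\sigma\preccurlyeq\tau&:=\exists x\,(A(x)\wedge\forall y{<}x\,\neg B(y)),\\
\tau\prec\sigma&:=\exists y\,(B(y)\wedge\forall x{\leq}y\,\neg A(x)).
\end{align*}
Over $\PA$ these sentences are $\Sigma_{n+1}$, they exclude each other, and their disjunction is equivalent to $\sigma\vee\tau$. We need the following form of the Friedman--Goldfarb--Harrington theorem (see \cite{Vis,JooJump}).

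\begin{lemma}\label{lemma:FGH}
Given $\sigma\in\Sigma_{n+1}$ and a sentence $\delta$, we can find primitive recursively a sentence $\theta\in\Sigma_{n+1}$ such that
$\PA\vdash[n]_S(\delta\to\theta)\leftrightarrow\sigma\vee[n]_S\neg\delta$.
\end{lemma}

\begin{proof}
Let $\theta$ be a fixed point of $\sigma\preccurlyeq[n]_S(\delta\to\theta)$. If $\theta$ holds, then so do $\sigma$ and $[n]_S\theta$. If $[n]_S(\delta\to\theta)\prec\sigma$, then $[n]_S(\delta\to\theta)$ and $[n]_S\neg\theta$, whence $[n]_S\neg\delta$. In these two cases both sides of the equivalence are true. In the remaining case both are false.
\end{proof}

When $\delta=\top$ and $n$ is understood we write $\theta_\sigma$ for $\theta$. Thus $[n]_S\theta_\sigma$ is equivalent to $\sigma\vee[n]_S\bot$.

\section{Embeddings are close to the identity}\label{section:rigidity}

That a given algorithm computes an embedding is a $\Pi_2$ statement. We shall see that this one statement controls the embedding at all levels of the arithmetical hierarchy.

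\subsection{Recursive embeddings}

In the next lemma $K$ may be $\omega$, in which case $\B_{K+1}$ is the class of all sentences.

\begin{lemma}\label{lemma:identity}
Let $f\colon\J_S\to\J_T$ be an embedding which is recursive on $\B_{K+1}$, where $K\geq 1$. There is a true $\Pi_2$ sentence $H$ such that, for all finite $k$ with $1\leq k\leq K$ and all $\phi\in\B_{k+1}$,
\[
T+H+\la k\ra_T\top\vdash f\phi\leftrightarrow\phi.
\]
\end{lemma}

\begin{proof}
Throughout, $\chi$ ranges over $\B_{K+1}$ and $n\leq K$. Let $H$ say that the algorithm for $f$ is total on $\B_{K+1}$, that $S\vdash\chi$ if and only if $T\vdash f\chi$, and that $T$ proves each instance on $\B_{K+1}$ of the commutation of $f$ with the connectives and with the operators $[n]$. Let $[n]^f\chi$ be the $\Sigma_{n+1}$ formula saying that $f\chi$ is defined and $[n]_Tf\chi$ holds. We show by induction on $n$ that $T+H$ proves
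\begin{align}
&\forall\chi\,\big([n]_S\chi\to[n]^f\chi\big),\tag{$\mathrm L_n$}\\
&\forall\chi\ [0]_T\big(H\wedge\la n\ra_T\top\wedge[n]^f\chi\to[n]_S\chi\big).\tag{$\mathrm R_n$}
\end{align}
For $n=0$ both are immediate from the choice of $H$.

\emph{From $(\mathrm L_n)$ to $(\mathrm R_n)$.} For $\tau\in\Sigma_{n+1}$ write $\tau^f:=[n]^f\theta_\tau$. By $(\mathrm L_n)$ we have $T+H\vdash\tau\to\tau^f$. Reason in $T+H$. Given $\chi$, put $\sigma:=[n]_S\chi$ and take simultaneous fixed points
\[
\alpha\leftrightarrow(\sigma\vee\beta^f)\preccurlyeq\alpha^f,
\qquad
\beta\leftrightarrow\alpha^f\prec(\sigma\vee\beta^f).
\]
Then $S$ proves $\sigma\to[n]_S\theta_\alpha\vee[n]_S\theta_\beta$ and $[n]_S\theta_\alpha\wedge[n]_S\theta_\beta\to[n]_S\bot$. By $H$, the theory $T$ proves
\[
[n]^f\chi\to\alpha^f\vee\beta^f
\qquad\text{and}\qquad
\alpha^f\wedge\beta^f\to[n]_T\bot.
\]
Now argue inside $T$, assuming $H$, $\la n\ra_T\top$ and $[n]^f\chi$. Exactly one of $\alpha^f,\beta^f$ holds, and so one of $\alpha,\beta$ holds. The sentence $\beta$ is impossible, since it implies $\alpha^f$ by its definition and $\beta^f$ by $(\mathrm L_n)$. Hence $\alpha$ holds. This gives $\alpha^f$ by $(\mathrm L_n)$, so that $\beta^f$ fails. It also gives $\sigma\vee\beta^f$, and we conclude $\sigma$.

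\emph{From $(\mathrm L_n)$ and $(\mathrm R_n)$ to $(\mathrm L_{n+1})$.} Reason in $T+H$. We may assume $\la n+1\ra_T\top$, since otherwise there is nothing to prove. Thus all $\Pi_{n+2}$ theorems of $T$ are true. We obtain
\begin{equation}\label{equation:converse}
\forall\chi\,\big([n]^f\chi\to[n]_S\chi\big).
\end{equation}
Indeed, for $n=0$ this is part of $H$, and for $n\geq1$ the sentence under $[0]_T$ in $(\mathrm R_n)$ is $\Pi_{n+2}$. By $(\mathrm L_n)$ for $\bot$ we also have $\la n\ra_S\top$.

Suppose that $S\vdash b\to\chi$ with $b\in\Pi_{n+1}$ true, and let $\theta:=\theta_{\neg b}$. Then $\neg[n]_S\theta$ is true and $S\vdash\neg[n]_S\theta\to\chi$. By \eqref{equation:converse}, $\neg[n]_Tf\theta$ is a true $\Pi_{n+1}$ sentence, and by $H$ it implies $f\chi$ in $T$. Hence $[n+1]^f\chi$. This completes the induction.

As $T+H$ is sound, $(\mathrm R_k)$ is true. Therefore $T+H+\la k\ra_T\top$ proves $f[k]_S\chi\leftrightarrow[k]_S\chi$ for each $\chi$. Taking $\chi=\bot$, it refutes both $f[k]_S\bot$ and $[k]_S\bot$. Taking $\chi=\theta_\sigma$, it then proves $f\sigma\leftrightarrow\sigma$ for every $\sigma\in\Sigma_{k+1}$. The lemma follows by taking Boolean combinations.
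\end{proof}

\begin{corollary}\label{corollary:necessity}
If $f\colon\J_S\to\J_T$ is a recursive embedding, then there is a true $\Pi_2$ sentence $H$ such that, for all $k\geq1$, every $\B_{k+1}$ theorem of $S+\la k\ra_S\top$ is a theorem of $T+H+\la k\ra_T\top$.
\end{corollary}

\begin{proof}
If $S\vdash\la k\ra_S\top\to\phi$, then $T\vdash\la k\ra_T\top\to f\phi$. Now apply Lemma \ref{lemma:identity} with $K=\omega$.
\end{proof}

\subsection{Arbitrary embeddings}

Any embedding is recursive on the terms in a single generator. At the cost of some more reflection, one generator suffices to cover a whole level.

\begin{theorem}\label{theorem:rigidity}
Let $f\colon\J_S\to\J_T$ be any embedding. Then $T^*\vdash f\phi\leftrightarrow\phi$ for every sentence $\phi$, and $S^*=T^*$.
\end{theorem}

\begin{proof}
Fix $K\geq1$ and a primitive recursive enumeration $\sigma_0,\sigma_1,\ldots$ of the $\Sigma_{K+1}$ sentences. Put $D^S_j:=\la K\ra_S^j\top\wedge[K]_S^{j+1}\bot$, and likewise for $T$. These sentences exclude each other, and $\GLP$ gives $S\vdash\la K+1\ra_S\top\to\la K\ra_SD^S_j$.

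Let $\theta_j$ be given by Lemma \ref{lemma:FGH} for $\sigma_j$ and $D^S_j$. Using partial truth definitions, let $p$ say that $\theta_j$ is true for the least $j$ such that $D_j^S$ is true. Then $S\vdash D^S_j\to(p\leftrightarrow\theta_j)$ for each $j$. Writing $S':=S+\la K+1\ra_S\top$ and $T':=T+\la K+1\ra_T\top$, we get
\[
S'\vdash\sigma_j\leftrightarrow[K]_S(D^S_j\to p),
\qquad
T'\vdash f\sigma_j\leftrightarrow[K]_T(D^T_j\to fp).
\]
Since $[n]_{S'}\phi$ is equivalent to $[n]_S(\la K+1\ra_S\top\to\phi)$, and likewise for $T'$, the map $f$ also represents an embedding of $\J_{S'}$ into $\J_{T'}$. By the last display this embedding has a representation which is recursive on $\B_{K+1}$. The sentence $\la K+2\ra_T\top$ implies both $\la K+1\ra_T\top$ and $\la K\ra_{T'}\top$. So Lemma \ref{lemma:identity} gives a true $\Pi_2$ sentence $H$ with
\[
T+H+\la K+2\ra_T\top\vdash f\phi\leftrightarrow\phi\qquad(\phi\in\B_{K+1}).
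\]
This proves the first claim. In particular, $\phi$ is true if and only if $f\phi$ is.

If $S\vdash\la m\ra_S\top\to\phi$, then $T^*\vdash f\phi$ and so $T^*\vdash\phi$. Hence $S^*\subseteq T^*$. Conversely, suppose that $T\vdash\la m\ra_T\top\to\phi$. After increasing $m$, we have $T+H\vdash f(\la m\ra_S\top\to\phi)$ for some true $\Pi_2$ sentence $H$. Thus $f[2]_S(\la m\ra_S\top\to\phi)$ is true. Then $[2]_S(\la m\ra_S\top\to\phi)$ is true as well, and $S^*\vdash\phi$.
\end{proof}

\section{A Boolean embedding}\label{section:boolean}

We now turn to the construction of embeddings. From here to the end of Section \ref{section:modal} we assume that $S\approx T$. We fix $\pi$ as in Definition \ref{definition:approx}, strong enough to imply $\la1\ra_S\top$ and $\la1\ra_T\top$ in $\PA$. For $k\geq1$ put
\[
S_k:=S+\pi+\la k\ra_S\top,\qquad S'_k:=S_k+[k+1]_S\bot,
\]
and define $T_k$ and $T'_k$ likewise. We call the (unsound) systems $S'_k$ and $T'_k$ \emph{layers}.

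\subsection{Embedding a single layer}

\begin{lemma}\label{lemma:layers}
$S'_k$ and $T'_k$ prove the same $\B_{k+1}$ sentences.
\end{lemma}

\begin{proof}
Suppose that $\psi\in\B_{k+1}$ and $S\vdash[k+1]_S\bot\to\psi$. In $S$, the sentence $\neg\psi$ implies in turn $[k+1]_S\neg\psi$, $[k+1]_S\la k+1\ra_S\top$, $[k+1]_S\bot$ and $\psi$. So $S\vdash\psi$. It follows that $S'_k$ has the same $\B_{k+1}$ theorems as $S_k$. The same holds for $T$.
\end{proof}

The next lemma adapts the usual construction of faithful interpretations by means of the arithmetized completeness theorem (\cite{Lin}).

\begin{lemma}\label{lemma:oneLayer}
There are sentences $g_k\phi$, primitive recursive in $k$ and $\phi$, such that $g_k$ commutes with the connectives provably in $T'_k$, and
\begin{enumerate}
\item $T'_k\vdash g_k\phi\leftrightarrow\phi$ for $\phi\in\B_{k+1}$;
\item $S'_k\vdash\phi$ if and only if $T'_k\vdash g_k\phi$, for all $\phi$.
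\end{enumerate}
\end{lemma}

\begin{proof}
Within arithmetic, let $X_d$ consist of the axioms of $S'_k$ and the true $\B_{k+1}$ sentences, both restricted to codes at most $d$. Let $C(d,\phi)$ say that $X_d\cup\{\neg\phi\}$ is consistent. For fixed $d$ and $\phi$ this is equivalent in $\PA$ to a $\B_{k+1}$ sentence, as we see by distinguishing the finitely many possibilities for $X_d$. By essential reflexivity,
\begin{equation}\label{equation:reflexive}
S'_k\vdash\neg\phi\to C(d,\phi).
\end{equation}
Taking $\phi=\bot$ and using Lemma \ref{lemma:layers}, we see that $T'_k$ proves the consistency of each $X_d$.

By the fixed point lemma we define a set $E$ of sentences, and let $g_k\phi$ be the sentence $\phi\in E$. Call $d$ \emph{critical} if it codes a $T'_k$-proof of a sentence $g_k\phi$ such that $C(d,\phi)$. If there is a critical number, take the least one and put $E_0:=X_d\cup\{\neg\phi\}$. Otherwise let $E_0$ be the union of those $X_d$ which are consistent. Let $E$ be the Lindenbaum completion of $E_0$. Provably, $E$ is complete and consistent, so $g_k$ commutes with the connectives.

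For each $d$, the system $T'_k$ proves that $d$ is not the least critical number. Indeed, if $d$ codes a proof of $g_k\phi$, then $T'_k\vdash\phi\in E$, whereas $\neg\phi\in E$ if $d$ is the least critical number. Consequently $T'_k$ proves, for each $d$, that no number up to $d$ is critical, and hence that $X_d\subseteq E$. This gives Item 1 and the left-to-right half of Item 2.

Finally, let $d$ code a $T'_k$-proof of $g_k\phi$. Since $T'_k$ proves that $d$ is not critical, it proves $\neg C(d,\phi)$. By Lemma \ref{lemma:layers} so does $S'_k$, and \eqref{equation:reflexive} yields $S'_k\vdash\phi$.
\end{proof}

\subsection{Putting the layers together}

\begin{lemma}\label{lemma:g}
There is a primitive recursive map $g$ on sentences such that, for all $k\geq1$,
\begin{enumerate}
\item $g$ commutes with the connectives provably in $T+\pi$;
\item $S+\pi\vdash\phi$ if and only if $T+\pi\vdash g\phi$;
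\item $T_k\vdash g\phi\leftrightarrow\phi$ for $\phi\in\B_{k+1}$;
\item $T+\pi\vdash g\la k\ra_S\top\leftrightarrow\la k\ra_T\top$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\phi$ of level $K$, put
\[
g\phi:=(\la K\ra_T\top\wedge\phi)\vee\bigvee_{1\leq k<K}\big(\la k\ra_T\top\wedge[k+1]_T\bot\wedge g_k\phi\big).
\]
By Item 1 of Lemma \ref{lemma:oneLayer}, we have $T'_k\vdash g\phi\leftrightarrow g_k\phi$ for every $k\geq1$, and Item 3 holds.

For any $L\geq1$, a sentence is provable in $T+\pi$ if and only if it is provable in each of $T'_1,\ldots,T'_{L-1},T_L$. The same holds for $S$. Choose $L$ above the levels of the sentences to which $g$ is applied. Items 1 and 2 then follow from Lemma \ref{lemma:oneLayer} for the layers, and from Item 3 and $S\approx T$ for $T_L$.

As to Item 4, if $j<k$, then $S'_j$ refutes $\la k\ra_S\top$, so $T'_j$ refutes $g\la k\ra_S\top$. On the other hand, $\la k\ra_S\top$ is a $\B_{k+1}$ theorem of $S_k$, so $T_k$ proves it and hence proves $g\la k\ra_S\top$.
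\end{proof}

Note that $T_1$ is just $T+\pi$, so that over this theory $g$ fixes all $\B_2$ sentences. Let $\pi^+$ be a true $\Pi_2$ sentence which asserts $\pi$ together with Items 1--4 for all $k$ and all sentences. Modulo $\pi^+$, the map $g$ commutes with the higher modalities.

\begin{lemma}\label{lemma:higher}
For $n\geq2$ and every $\chi$, we have $T+\pi^+\vdash g[n]_S\chi\leftrightarrow[n]_Tg\chi$.
\end{lemma}

\begin{proof}
Reason in $T+\pi^+$. If $[n]_T\bot$, then $g[n]_S\bot$ by Item 4, and both sides hold. So assume $\la n\ra_T\top$. Then the left side is equivalent to $[n]_S\chi$. Moreover $\la n-1\ra_T\top$ holds, and by Items 3 and 4 so does $\la n-1\ra_S\top$. For every $\Pi_n$ sentence $b$, the four items give
\[
S\vdash\pi\wedge\la n-1\ra_S\top\wedge b\to\chi
\quad\Longleftrightarrow\quad
T\vdash\pi\wedge\la n-1\ra_T\top\wedge b\to g\chi.
\]
If $b$ is true, both antecedents are true $\Pi_n$ sentences. Hence $[n]_S\chi$ is equivalent to $[n]_Tg\chi$.
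\end{proof}

\section{Finite approximations}\label{section:types}

An embedding into $\J_T$ must also work in models of $T$ where $\pi^+$ fails. There we shall replace $g$ by a Solovay construction on a finite approximation to $\J_S$. In this section and the next, modalities without a subscript refer to $S$.

For $s\geq1$, let $\Phi_s$ consist of the sentences $\chi$ with code at most $s$, together with $[n]\chi$ for all such $\chi$ and all $n\leq s$. We use a standard coding. Thus if $[n]\chi\in\Phi_s$, then $n\leq s$ and $\chi,[0]\chi,\ldots,[s]\chi\in\Phi_s$.

An \emph{$s$-type} is a set $x\subseteq\Phi_s$ such that $[n]\chi\in x$ and $n\leq m\leq s$ imply $[m]\chi\in x$. Its \emph{description} is the conjunction of its members and of the negations of the other members of $\Phi_s$. Let $W(s,t)$ be the set of $s$-types $x$ such that, for all $e\leq s$, the description of the $e$-type $x\cap\Phi_e$ has no $S$-refutation with code at most $t$. Provably in $\PA$ we have the following.
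\begin{enumerate}
\item[(W1)] If $s\leq s'$, $t\leq t'$ and $x\in W(s',t')$, then $x\cap\Phi_s\in W(s,t)$.
\item[(W2)] $S$ proves the disjunction of the descriptions of the members of $W(s,t)$.
\item[(W3)] For all large $t$, $W(s,t)$ equals the set $W(s,\infty)$ of $s$-types whose descriptions are consistent with $S$.
\end{enumerate}

Let $W$ be a set of $s$-types. A sentence of $\Phi_s$ is \emph{valid} in $W$ if it belongs to all members of $W$. For a map $h$ on sentences we write $h\models W$ for the Boolean combination of the sentences $h\psi$ which says that $\{\psi\in\Phi_s: h\psi\text{ holds}\}\in W$.

\begin{definition}
Let $x,y$ be $s$-types and $[n]\chi\in\Phi_s\setminus x$. We call $y$ an \emph{$(n,\chi)$-successor} of $x$ if
\begin{enumerate}
\item $x$ and $y$ contain the same sentences of level at most $n$,
\item $\theta,[n]\theta\in y$ whenever $[n]\theta\in x$, and
\item $[n]\chi\in y$ and $\chi\notin y$.
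\end{enumerate}
The set $W$ \emph{supports} $x$ if it contains an $(n,\chi)$-successor of $x$ for each $[n]\chi\in\Phi_s\setminus x$. It is \emph{closed} if it supports all its members.

An \emph{entry} for $W$ is an $s$-type $x$, supported by $W$, such that $\chi$ is valid in $W$ whenever $[0]\chi\in x$. A \emph{root} of $W$ is an entry $x\in W$ such that $\chi\in x$ whenever $[n]\chi\in x$.
\end{definition}

An entry need not belong to $W$; this will be essential in Lemma \ref{lemma:one}. Observe that for an entry $x$ and $[0]\chi\in\Phi_s$, we have $[0]\chi\in x$ if and only if $\chi$ is valid in $W$.

\begin{lemma}\label{lemma:existence}\
\begin{enumerate}
\item $\PA$ proves that every $W(s,\infty)$ is closed.
\item For each $K\geq1$, $\PA$ proves that for every $s$ the set
\[
\{\psi\in\Phi_s:\lev(\psi)\leq K\text{ and }\psi\text{ is true}\}\cup\{[n]\chi\in\Phi_s:n\geq K\}
\]
is an entry for $W(s,\infty)$.
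\item Every $W(s,\infty)$ has a root.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $x$ and $[n]\chi\in\Phi_s\setminus x$, let $\delta$ be the conjunction of the part of the description of $x$ of level at most $n$ and of the sentences $\theta\wedge[n]\theta$ for $[n]\theta\in x$. Put $\gamma:=\delta\wedge\neg\chi\wedge[n]\chi$. If $\gamma$ is consistent with $S$, then $W(s,\infty)$ contains an $(n,\chi)$-successor of $x$. Now the part of the description of $x$ of level at most $n+1$ implies $[n]\delta$ and, by L\"ob's theorem, $\la n\ra(\neg\chi\wedge[n]\chi)$. So it implies $\la n\ra\gamma$.

For Item 1, $\la n\ra\gamma$ is therefore consistent with $S$, and hence so is $\gamma$. For Item 2, the displayed set is an $s$-type and necessarily $n<K$. So $\la n\ra\gamma$ is true, and again $\gamma$ is consistent with $S$. Moreover, if $[0]\chi$ belongs to this set, then $S\vdash\chi$. For Item 3, take the set of true sentences in $\Phi_s$ and use Item 2 and the soundness of $S$.
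\end{proof}

\section{From a Boolean to a modal embedding}\label{section:modal}

We shall define a primitive recursive map $F$ on sentences and show that it embeds $\J_S$ into $\J_T$. A computation, the \emph{walk}, moves through better and better approximations to $\J_S$. If it never stops moving, then $F$ agrees with $g$. If it stops, then $F$ is read off from a finite Solovay construction, the \emph{run}.

The definitions in the next two subsections are simultaneous, by the recursion theorem. They refer to $F$ only through the codes of the sentences $F\chi$, and these are primitive recursive in $\chi$ and the indices involved. As usual, a proof containing $F\chi$ has a larger code than $\chi$.

\subsection{The walk}

Fix $t_1$ with $W(1,t_1)=W(1,\infty)$. Let $t_{s+1}$ be the least $t>t_s$, if there is one, such that $W(s+1,t)$ is closed and has a root, and the walk reaches position $t_s$ within $t$ steps. For $t\geq t_1$ let $s(t)$ be the largest $s$ with $t_s\leq t$, and put $W_t:=W(s(t),t)$. Call $t$ a \emph{position} if $W_t$ is closed.

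A number $d\leq s(t)$ is a \emph{challenge} at position $t$ if it codes a $T$-proof of a sentence $b\to F\chi$ with $b\in\Pi_1$, and there is an entry $x$ for $W_t$ such that
\begin{equation}\label{equation:challenge}
\chi\notin x\qquad\text{and}\qquad x\cap\Phi_d\in W(d,t).
\end{equation}
We call $b$ the \emph{premise} of $d$. The function $s(t)$ and the notions of position and challenge are primitive recursive. They are defined whether or not the walk ever reaches $t$.

The walk starts at $t_1$. At a position $t$, with $s=s(t)$, it does the following.
\begin{enumerate}
\item[(a)] For each challenge at $t$ in turn, it waits until it finds a counterexample to the premise.
\item[(b)] If $t=t_s$, it waits until it finds $t_{s+1}$, a $T$-proof of $\pi\to(g\models W_{t_{s+1}})$, and witnesses for the first $s$ instances of the $\Pi_2$ sentence $\pi^+$.
\item[(c)] It moves to the next position.
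\end{enumerate}
In addition, at its $u$-th step the walk checks whether some number up to $u$ codes a $T$-proof of a sentence $F\chi$, where $\chi\in\Phi_{s(t)}$ is not valid in $W_t$ and $t$ is the current position. If so, it \emph{halts} on account of the least such $\chi$.

Let $G$ be the $\Pi_2$ sentence saying that the walk reaches arbitrarily large positions. Because of (b), the next position in (c) always exists. So $\PA$ proves that if $G$ fails, then the walk has a last position, at which it halts, or waits forever in (a), or waits forever in (b). From the definitions we also get
\begin{equation}\label{equation:G}
\PA\vdash G\leftrightarrow\forall s\,(t_s\text{ exists}),
\qquad
\PA\vdash G\to\pi^+.
\end{equation}

\subsection{The run}

Suppose that $G$ fails. Let $t$ be the last position and $s=s(t)$. The initial state $z_0$ of the run is
\begin{itemize}
\item the least member of $W_t$ omitting $\chi$, if the walk halts on account of $\chi$;
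\item the least entry satisfying \eqref{equation:challenge}, if it waits forever on a challenge $d$;
\item the least root of $W_t$, if it waits forever in (b).
\end{itemize}
The run proceeds in rounds $n=0,\ldots,s$. Suppose that in round $n$ the current state is $x$, and that $[n]_TF\chi$ holds for some $[n]\chi\in\Phi_s\setminus x$. We choose such a $\chi$ with the least witness to $[n]_TF\chi$, breaking ties by the code of $\chi$, and move to the least $(n,\chi)$-successor of $x$ in $W_t$. When there is no such $\chi$ the round ends, and we call its last state $z_{n+1}$. Each round is finite, since every move in it enlarges the set of sentences $[n]\theta$ in the state. For $n>s$ we put $z_{n+1}:=z_n$.

For each $n$, the state $z_n$ is arithmetically definable. We define
\[
F\chi:=(G\wedge g\chi)\vee(\neg G\wedge\chi\in z_{\lev(\chi)}).
\]

We record three properties of the run, all available in $\PA$.
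\begin{enumerate}
\item[(Z1)] If $G$ fails and $m\geq\lev(\psi)$, then $F\psi$ holds if and only if $\psi\in z_m$.
\item[(Z2)] If the run is at $x$ at some moment of round $n$ and $[n]\chi\in x$, then every state reached by a later move contains $\chi$ and $[n]\chi$.
\item[(Z3)] For $n\geq1$, the statement that $G$ fails and the run is at $x$ at some moment of round $n$ is $\Sigma_{n+1}$. For $n=0$ the same holds with `the walk halts' in place of `$G$ fails'.
\end{enumerate}
Here (Z1) follows from the first clause in the definition of a successor. For (Z2), consider a move in a round $m\geq n$ from a state containing $[n]\chi$. That state contains $[m]\chi$, so the next one contains $\chi$. The next one also contains $[n]\chi$, by the second clause if $m=n$ and by the first if $m>n$. For (Z3), waiting forever at a given point is a $\Sigma_2$ property, the end of a round $m<n$ is a $\Pi_{m+1}$ property, and the correctness of a move in a round $m\leq n$ is a $\Sigma_{m+1}$ property.

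\begin{lemma}\label{lemma:run}
For each $n$ and $\chi$, $\PA$ proves the following. Suppose that $G$ fails, that $[n]\chi\in\Phi_{s(t)}$ for the last position $t$, and that either $n\geq1$ or the walk halts. Then $F[n]\chi\leftrightarrow[n]_TF\chi$.
\end{lemma}

\begin{proof}
Put $x:=z_{n+1}$, so that $F[n]\chi$ means $[n]\chi\in x$. If $[n]_TF\chi$, then $[n]\chi\in x$, since round $n$ has ended.

Conversely, let $[n]\chi\in x$. If $x$ is the initial root, then $\chi\in x$. In all other cases there is $\theta\in\Phi_{s(t)}\setminus x$ with $[n]_TF\theta$. It is provided by the last move, by the proof that halted the walk, or by the challenge on which the walk waits, whose premise is then true.

Take $m>n$ above all levels in $\Phi_{s(t)}$, and reason under $[n]_T$. By (Z3), the run is at $x$ at some moment of round $n$. By (Z2), either $z_m=x$ or $\chi\in z_m$. If $\chi\in x$, we have $\chi\in z_m$ in both cases. Otherwise $F\theta$ and (Z1) exclude $z_m=x$. So $\chi\in z_m$, and $F\chi$ holds by (Z1).
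\end{proof}

\subsection{The Boolean operations and the modality $[0]$}

\begin{lemma}\label{lemma:Gtrue}
$G$ is true.
\end{lemma}

\begin{proof}
Every wait in (b) ends. Indeed, $t_{s+1}$ exists by (W3) and Lemma \ref{lemma:existence}, the required proof exists by (W2) and Lemma \ref{lemma:g}, and $\pi^+$ is true. So if $G$ fails, the walk halts or waits forever in (a). As in the previous proof, the last state of the run then omits some $\theta$ such that $[n]_TF\theta$ holds for some $n$. Since $T$ is sound, $F\theta$ is true, contrary to (Z1).
\end{proof}

\begin{lemma}\label{lemma:position}
$\PA$ proves that if the walk reaches position $t$, then $T\vdash(F\models W_t)$.
\end{lemma}

\begin{proof}
Let $s=s(t)$. There is a $T$-proof of $\pi\to(g\models W_t)$. For $t=t_1$ this is a true $\Sigma_1$ fact, and for later positions it follows from (b) and (W1). Now reason in $T$, which proves that the walk reaches $t$. If $G$ holds, then $\pi$ holds and $F$ agrees with $g$, so we are done.

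Otherwise let $t'\geq t$ be the last position and let $m$ exceed all levels in $\Phi_s$. By (Z1) we must show that $z_m\cap\Phi_s\in W_t$. If $z_m\in W_{t'}$, this follows from (W1). The only other possibility is that $z_m$ is the initial entry $x$ for a challenge $d$ whose premise $b$ is true. If $d\geq s$, then we use \eqref{equation:challenge} and (W1). Each of the finitely many cases $d<s$ is refuted separately: we insert the proof coded by $d$ to obtain $b\to F\chi$. Then $\chi\in z_m=x$, contrary to \eqref{equation:challenge}.
\end{proof}

\begin{corollary}\label{corollary:boolean}
$F$ commutes with the connectives provably in $T$, and $S\vdash\chi$ if and only if $T\vdash F\chi$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lemma:Gtrue} and \ref{lemma:position}, with (W1) and (W3), the theory $T$ proves $F\models W(e,\infty)$ for every $e$. Thus $F$ preserves every Boolean relation between sentences that is provable in $S$. If $T\vdash F\chi$, then $\chi$ is valid in some $W_t$, because the walk does not halt. So $S\vdash\chi$ by (W2).
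\end{proof}

\begin{lemma}\label{lemma:zero}
For every $\chi$, we have $T\vdash F[0]\chi\leftrightarrow[0]_TF\chi$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:Gtrue}, $T$ proves that the walk reaches a position $t$ with $[0]\chi\in\Phi_{s(t)}$. Reason in $T$. By Lemma \ref{lemma:run} we may assume that the walk does not halt. Let $V$ say that $\chi$ is valid in $W_t$ for some position $t$ that is reached. By (W1), $\chi$ is then valid at all later positions. Lemma \ref{lemma:position} shows that $V$ implies $[0]_TF\chi$, and the converse holds because the walk does not halt.

It remains to see that $V$ is equivalent to $F[0]\chi$. If $G$ holds, both are equivalent to $[0]\chi$, by (W1)--(W3) and because $g$ fixes $\B_2$. If $G$ fails, then $z_0$ is an entry for the last $W_t$. There is no move in round $0$, since the proof causing it would have halted the walk. So $F[0]\chi$ means $[0]\chi\in z_0$, and this is equivalent to $V$.
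\end{proof}

\subsection{The modality $[1]$}

If $G$ holds, then it is available as a hypothesis under $[n]_T$ for $n\geq2$, but not under $[1]_T$. This is the reason for the challenges. The idea is that in a model of $S+\neg G$ the function $s(t)$ is bounded, so the approximations $W_t$ become exact. The model can then use its own truth values as an entry.

\begin{lemma}\label{lemma:one}
For every $\chi$, we have $T+G\vdash F[1]\chi\leftrightarrow[1]_TF\chi$.
\end{lemma}

\begin{proof}
Reason in $T+G$. By \eqref{equation:G} we have $\pi^+$. Since $g$ fixes $\B_2$, the sentence $F[1]\chi$ is equivalent to $[1]\chi$.

Suppose $[1]\chi$. As $S$ is consistent, Lemma \ref{lemma:FGH} gives a sentence $\theta$ such that $\neg[0]\theta$ is true and $S\vdash[0]\theta\vee\chi$. At a sufficiently large position $t$, each member of $W_t$ contains $[0]\theta$ or $\chi$. So $T\vdash F[0]\theta\vee F\chi$ by Lemma \ref{lemma:position}. Moreover, $T$ proves that if the walk does not halt, then $F[0]\theta$ implies $[0]\theta$. In case $G$ this is because $g$ fixes $\B_2$, for which $\pi^+$ supplies the proof. In case $\neg G$ we have $[0]\theta\in z_1=z_0$, so that $\theta$ is valid at the last position and (W2) applies. Hence $F\chi$ follows in $T$ from the true $\Pi_1$ sentence `$\neg[0]\theta$ and the walk does not halt'.

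Conversely, let $d$ code a $T$-proof of $b\to F\chi$, where $b\in\Pi_1$ is true. Then $T\vdash b\wedge G\to g\chi$. Now $b\wedge G\in\B_2$, and $G$ provably implies $\pi$. So the first three items of Lemma \ref{lemma:g}, which hold by $\pi^+$, give
\begin{equation}\label{equation:half}
S\vdash b\wedge G\to\chi.
\end{equation}
Choose $t^*$ with $s(t^*)\geq d$ and $W(d,t^*)=W(d,\infty)$. Let $\kappa$ be the $\Pi_1$ sentence saying that $W(d,t)=W(d,t^*)$ for all $t\geq t^*$, and that $d$ is not a challenge at any position $t\geq t^*$. It is true, since the walk passes every position and $b$ has no counterexample. We claim that
\begin{equation}\label{equation:otherHalf}
S\vdash\kappa\wedge\neg G\to\chi.
\end{equation}

Fix $K>d$ above all levels in $\Phi_d$, and reason in $S+\kappa+\neg G+\neg\chi$. By \eqref{equation:G} there is a largest $s$ for which $t_s$ exists, and $s\geq d$. By (W3) we can take $t\geq t^*,t_s$ with $W_t=W(s,\infty)$. By Lemma \ref{lemma:existence}, $t$ is a position, and $W_t$ has an entry $x$ such that $x\cap\Phi_d$ is the set of true sentences in $\Phi_d$. In particular $\chi\notin x$. By the instance of (W2) for $d$ and $t^*$, we have $x\cap\Phi_d\in W(d,t^*)=W(d,t)$. Thus $d$ is a challenge at $t$, contrary to $\kappa$. This proves \eqref{equation:otherHalf}.

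From \eqref{equation:half} and \eqref{equation:otherHalf} we get $S\vdash b\wedge\kappa\to\chi$, and so $[1]\chi$.
\end{proof}

All cases have now been prepared.

\begin{theorem}\label{theorem:sufficiency}
If $S\approx T$, then there is a primitive recursive embedding of $\J_S$ into $\J_T$.
\end{theorem}

\begin{proof}
By Corollary \ref{corollary:boolean} and Lemma \ref{lemma:zero}, it remains to show that $T\vdash F[n]\chi\leftrightarrow[n]_TF\chi$ for $n\geq1$. By Lemma \ref{lemma:Gtrue}, $T$ proves that the walk reaches a position $t$ with $[n]\chi\in\Phi_{s(t)}$. Reason in $T$. If $G$ fails, we use Lemma \ref{lemma:run}. If $G$ holds and $n=1$, we use Lemma \ref{lemma:one}. If $G$ holds and $n\geq2$, then $[n]_TG$, so that $[n]_TF\chi$ is equivalent to $[n]_Tg\chi$. By \eqref{equation:G} and Lemma \ref{lemma:higher} this is equivalent to $g[n]\chi$, and hence to $F[n]\chi$.
\end{proof}

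\section{The classification}\label{section:classification}

We can now combine the two halves of the paper. From here on, $S$ and $T$ are again arbitrary theories.

\subsection{A complete invariant}

\begin{theorem}\label{theorem:main}
For sound r.e.\ extensions $S$ and $T$ of $\PA$, the following are equivalent:
\begin{enumerate}
\item $\J_S$ and $\J_T$ embed recursively into each other;
\item $\J_S$ and $\J_T$ embed primitive recursively into each other;
\item there is a true $\Pi_2$ sentence $\pi$ such that, for all $k\geq1$, the theories $S+\pi+\la k\ra_S\top$ and $T+\pi+\la k\ra_T\top$ prove the same Boolean combinations of $\Sigma_{k+1}$ sentences.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 3 is symmetric, so it implies Item 2 by Theorem \ref{theorem:sufficiency}. Item 2 clearly implies Item 1. Given Item 1, let $\pi$ be the conjunction of the sentences that Corollary \ref{corollary:necessity} provides for the two embeddings. Item 3 follows by applying that corollary to the sentences $\pi\to\phi$ with $\phi\in\B_{k+1}$.
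\end{proof}

\begin{example}
If $\rho$ is any true $\Pi_2$ sentence, then $\J_{\PA}$ and $\J_{\PA+\rho}$ embed recursively into each other. If $T$ is the first-order part of second-order arithmetic, then neither of $\J_{\PA}$ and $\J_T$ embeds into the other, recursively or not.
\end{example}

\begin{proof}
The first claim follows from Lemma \ref{lemma:sameTheorems}. For the second, $T$ proves the $\Pi_3$ sentence saying that $\PA^*$ is consistent. If $\PA^*$ proved it, then so would $\PA$ with uniform reflection and a single true $\Pi_2$ sentence, and this theory would prove its own consistency. So $\PA^*\neq T^*$, and Theorem \ref{theorem:rigidity} applies.
\end{proof}

Lemma \ref{lemma:sameTheorems} also shows that, up to recursive bi-embeddability, $\J_T$ does not depend on the presentation of $T$.

\subsection{Worms and consistency sequences}

Finally we compute the invariant for theories axiomatized by worms $\la n_1\ra\cdots\la n_r\ra\top$. We recall from \cite{FJ} what we need. The head $h_n(A)$ is the longest initial part of $A$ with all modalities at least $n$, and $r_n(A)$ is the remainder. In $\GLP$ the worm $A$ is equivalent to $h_n(A)\wedge r_n(A)$. One writes $A<_nB$ if $\GLP\vdash B\to\la n\ra A$, and $o_n(A)$ is the rank of $A$ in this relation. We have $o_n(A)=o_n(h_n(A))$, and $<_n$ well-orders the worms with all modalities at least $n$, modulo equivalence.

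Let $\ell\alpha$ be the last exponent in the Cantor normal form of $\alpha$, with $\ell0=0$. Then $o_{n+1}(A)=\ell\,o_n(A)$. If all modalities of $A$ are at least $2$, then $A\wedge\la2\ra A$ is equivalent to the worm $A^+:=h_3(A)\la2\ra A$, and the calculus of \cite{FJ} gives
\begin{equation}\label{equation:plus}
o_2(A^+)=o_2(A)+\omega^{\ell\,o_2(A)}.
\end{equation}

\begin{corollary}
Let $U$ be a theory and let $A,B$ be worms with finite modalities, read in $U$. Then $\J_{U+A}$ embeds recursively into $\J_{U+B}$ if and only if $o_2(A)=o_2(B)$.
\end{corollary}

\begin{proof}
The remainder $r_2(A)$ is a true $\Pi_2$ sentence, so $U+A\approx U+h_2(A)$ by Lemma \ref{lemma:sameTheorems}. By Theorem \ref{theorem:main} we may therefore assume that all modalities in $A$ and $B$ are at least $2$. If $o_2(A)=o_2(B)$, then $A$ and $B$ are equivalent and we are done.

Conversely, put $S:=U+A$ and $T:=U+B$, and suppose that there is a recursive embedding of $\J_S$ into $\J_T$. The theories $S+\la2\ra_S\top$ and $T+\la2\ra_T\top$ are $U+A^+$ and $U+B^+$. The embedding sends $\la2\ra_S\la2\ra_S\top$, which is $\la2\ra_UA^+$, to $\la2\ra_UB^+$. Let $H$ be as in Lemma \ref{lemma:identity} and Corollary \ref{corollary:necessity}.

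If $A^+<_2B^+$, then $U+H+B^+$ proves $\la2\ra_UA^+$, and by Lemma \ref{lemma:identity} it proves $\la2\ra_UB^+$. If $B^+<_2A^+$, then $U+A^+$ proves $\la2\ra_UB^+$, and by Corollary \ref{corollary:necessity} so does $U+H+B^+$. Since $H$ is $\Pi_2$, in either case the sound theory $U+H+B^+$ proves its own consistency. Hence $o_2(A^+)=o_2(B^+)$. The map $\alpha\mapsto\alpha+\omega^{\ell\alpha}$ is injective, so \eqref{equation:plus} yields $o_2(A)=o_2(B)$.
\end{proof}

Thus, up to recursive bi-embeddability, the algebra of $U+A$ forgets the first two entries of the consistency sequence $\la o_n(A)\ra_{n<\omega}$ and retains all the others.

We have not classified Japaridze algebras up to isomorphism, and for embeddings that are not recursive we have only the necessary condition of Theorem \ref{theorem:rigidity}. It would also be interesting to extend Theorem \ref{theorem:main} to transfinite modalities.

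\end{document}
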